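\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title[A sign rule for $K$-theoretic Gromov-Witten invariants]
{A sign rule for $K$-theoretic Gromov-Witten invariants
with divisor insertions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{quantum $K$-theory, divisor axiom, Gromov-Witten invariants,
arithmetic genus, positivity \newline
Mathematics Subject Classification 2020:
Primary 14N35; Secondary 05E14, 14M10, 14M15, 14N15}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\vpi}{\varpi}
\newcommand{\pair}[2]{\langle #1,\,#2\rangle}
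\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\codim}{codim}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{que}[lem]{Question}
\newtheorem{ithm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{idfn}[ithm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[lem]{Example}

\begin{document}

\begin{abstract}
A genus zero $K$-theoretic Gromov-Witten invariant of a flag manifold is the
Euler characteristic $\chi(Z,\CO_Z)$ of a Gromov-Witten variety $Z$.
We study the rule that its sign is $(-1)^{\kappa}$, where $\kappa$ is the highest
degree in which $\CO_Z$ has cohomology.
We prove this rule, with a cancellation-free formula, for all general complete
intersections of nef divisors in all flag manifolds.
We also prove it in every degree for products of cominuscule flag manifolds,
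with two Schubert classes and any nef divisors inserted, and in degree zero
for any number of Schubert classes, under a lower bound on the sum of the divisors.
For arbitrary insertions the rule remains open.
The proofs rest on a Cayley transform.
\end{abstract}

\maketitle

\section{Introduction.}

Let $G$ be a connected, simply-connected, semisimple algebraic group over $\BC$,
and let $X=G/P$ be a flag manifold.
We write $\CO_w$ and $\CO^w$ for the Schubert and opposite Schubert classes
in $K(X)$, and $\langle\gamma_1,\dots,\gamma_n\rangle_d\in\BZ$ for the
non-equivariant, genus zero, $K$-theoretic Gromov-Witten invariants.
When the $\gamma_k$ come from Schubert varieties and divisors in general position,
this integer equals $\chi(Z,\CO_Z)$, where $Z$ is the variety of
stable maps satisfying the corresponding incidence conditions.

The divisor axiom of Lenart, Naito, Sagaki, and Xu \cite{LNSX} computes
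the invariants with two Schubert classes and one Schubert divisor.
For $G$ simple, $P$ a Borel subgroup, and a quasi-minuscule divisor,
Kato and Sagaki \cite{KS} and Takahashi \cite{T} removed all cancellations
from this formula; the non-equivariant value is then $0$, $1$, or $2$.
Once several divisors are inserted, the invariants take both signs,
and $\CO_Z$ can have cohomology in many degrees.
The positivity of structure constants, due to Brion \cite{Bri} in $K$-theory
and announced in \cite{QK1,QK2} for quantum $K$-theory,
does not predict these signs, because the invariants are alternating
sums of the absolute values of structure constants.
Our purpose is to show that the sign can nevertheless be predicted in several general settings.

\begin{idfn}
For a nonempty projective scheme $Z$, set
$\kappa(Z):=\max\{q\mid H^q(Z,\CO_Z)\ne0\}$.
We say that $Z$ satisfies the \emph{sign rule} if $Z=\emptyset$ or
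\begin{equation}\label{eq:sign}
(-1)^{\kappa(Z)}\chi(Z,\CO_Z)\ge0.
\end{equation}
\end{idfn}

The sign rule is not a formal consequence of vanishing theorems:
it fails for general complete intersections of nef divisors
in toric varieties (Example~\ref{ex:toric}).
Let $D_1,\dots,D_m$ be general members of arbitrary nontrivial nef linear systems on $X$,
and set $\CD:=\prod_{j}[\CO_{D_j}]$.

\begin{ithm}[see Theorem~\ref{thm:ci}]\label{ithm:ci}
For every flag manifold $X$, the variety $D_1\cap\cdots\cap D_m$ satisfies the sign rule.
Moreover, the left-hand side of \eqref{eq:sign} is given by
the cancellation-free formula \eqref{eq:cfree}.
\end{ithm}

\begin{ithm}[see Theorem~\ref{thm:comin}]\label{ithm:comin}
Let $X$ be a product of cominuscule flag manifolds.
For all $w$, $x$, and $d$, the Gromov-Witten variety computing
$\langle\CO^w,\CO_x,\CD\rangle_d$ satisfies the sign rule.
\end{ithm}

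\begin{ithm}[see Theorem~\ref{thm:sch}]\label{ithm:sch}
Let $Y\subset X$ be an intersection of general translates of Schubert varieties.
Then $Y\cap D_1\cap\cdots\cap D_m$ satisfies the sign rule in each of the following cases.
\begin{enumerate}
\item For every maximal parabolic subgroup $P'\supset P$, the coefficient of
the corresponding Schubert divisor in the class of $\sum_jD_j$
is at least the Fano index of $G/P'$.
\item $G=SL_n$, the Schubert varieties are pulled back from Grassmannians,
and $K_X+\sum_jD_j$ is nef.
\end{enumerate}
\end{ithm}

In Picard rank one, Theorems~\ref{ithm:ci} and \ref{ithm:comin} reduce to
Kodaira vanishing, since $\CO_Z$ then has cohomology in at most two degrees.
Their content lies in higher rank, where the $D_j$ need not be ample.
We have not been able to decide whether the sign rule holds for arbitrary
Schubert insertions; see Question~\ref{que:general}.

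The closest earlier work that we know is Manivel's proof \cite{Man} of
Golyshev's canonical strip hypothesis \cite{Gol} for complete intersections
in homogeneous spaces. It concerns the zeros of one-variable Hilbert polynomials,
and the idea of grouping the factors in Weyl's dimension formula
(Lemma~\ref{lem:strings}) comes from it.
Comparing $K$-theory with cohomology through a fractional linear substitution,
as we do in Section~\ref{sec:cayley}, is in the spirit of the exceptional
isomorphisms of \cite{BEST}.
Theorem~\ref{ithm:sch}\,(1) uses Brion's theorem \cite{Bri}, and
Theorem~\ref{ithm:sch}\,(2) uses Yeliussizov's canonical Grothendieck polynomials \cite{Yel}.

Here is the plan of the paper.
Section~\ref{sec:diff} contains an identity for finite differences
that involves no geometry.
Section~\ref{sec:prelim} collects notation and known facts.
In Section~\ref{sec:main}, we state the main results and reduce them to
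the positivity of finite differences of Hilbert polynomials.
These polynomials are analyzed in Sections~\ref{sec:hilb} and \ref{sec:cayley},
and the proofs are finished in Section~\ref{sec:proof}.

\section{Finite differences of products of binomial coefficients.}
\label{sec:diff}

In this section, $\Lambda$ is an arbitrary abelian group,
and $\lambda_1,\dots,\lambda_m\in\Lambda$ are fixed.
For $S\subset[m]:=\{1,\dots,m\}$, set $\lambda_S:=\sum_{j\in S}\lambda_j$.
For a function $\psi:\Lambda\to\BR$, set
\begin{equation}\label{eq:nabla}
\nabla\psi:=\sum_{S\subset[m]}(-1)^{m-\#S}\psi(\lambda_S).
\end{equation}

\begin{dfn}\label{dfn:adm}
A \emph{string} is a triple $s=(\xi_s,a_s,r_s)$, where
$\xi_s:\Lambda\to\BZ$ is a homomorphism with $\xi_s(\lambda_j)\ge0$ for all $j$,
$a_s\in\BR_{\ge0}$, and $r_s\in\BZ_{\ge0}$. We set
\[
B_s(\lambda):=\binom{\xi_s(\lambda)-a_s}{r_s},\qquad
k_s:=\xi_s(\lambda_{[m]})-(2a_s+r_s-1).
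\]
The string is \emph{admissible} if $k_s\ge0$ or $a_s=0$.
A function on $\Lambda$ is \emph{admissible} if it is a nonnegative linear
combination of products of functions $B_s$ with $s$ admissible.
\end{dfn}

Sums and products of admissible functions are admissible.
Given a finite family $\Sigma$ of strings, we introduce variables $u_s$,
$s\in\Sigma$, and write $[u^r]$ for the coefficient of $\prod_su_s^{r_s}$. Set
\begin{equation}\label{eq:O}
O_j(u):=\frac12\Bigl(\prod_{s\in\Sigma}(1+u_s)^{\xi_s(\lambda_j)}
-\prod_{s\in\Sigma}(1-u_s)^{\xi_s(\lambda_j)}\Bigr).
\end{equation}
This is the odd part of the first product, so its coefficients are nonnegative.

\begin{thm}\label{thm:diff}
Set $z_s:=(1+u_s)/(1-u_s)$. For every $\mu\in\Lambda$, we have
\begin{equation}\label{eq:diff}
\sum_{S\subset[m]}(-1)^{m-\#S}\prod_{s\in\Sigma}B_s(\lambda_S+\mu)
=2^{m-\sum_sr_s}\,[u^r]\prod_{j=1}^mO_j(u)
\prod_{s\in\Sigma}\frac{z_s^{\xi_s(\mu)}}{(1-u_s^2)^{a_s}(1-u_s)^{k_s}}.
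\end{equation}
In particular, $\nabla\psi\ge0$ for every admissible function $\psi$.
\end{thm}

\begin{proof}
For $y\in\BR$, the number $\binom yr$ is the residue of $(1+t)^yt^{-r-1}dt$ at $t=0$.
The substitution $t=2u/(1-u)$ gives
\[
\binom yr=2^{-r}[u^r]\Bigl(\frac{1+u}{1-u}\Bigr)^{y}(1-u)^{r-1}.
\]
Hence the left-hand side of \eqref{eq:diff} equals
\[
2^{-\sum_sr_s}[u^r]\prod_{j=1}^m\Bigl(\prod_sz_s^{\xi_s(\lambda_j)}-1\Bigr)
\prod_sz_s^{\xi_s(\mu)-a_s}(1-u_s)^{r_s-1}.
\]
The product over $j$ is $2^m\prod_jO_j(u)\prod_s(1-u_s)^{-\xi_s(\lambda_{[m]})}$,
and $z_s^{-a_s}=(1-u_s)^{2a_s}(1-u_s^2)^{-a_s}$.
This proves \eqref{eq:diff}.

Now let $\mu=0$, and assume that every $s\in\Sigma$ is admissible.
If $k_s\ge0$ for all $s$, then each factor on the right-hand side of
\eqref{eq:diff} has nonnegative coefficients.
Otherwise, some $s$ satisfies $a_s=0$ and $\xi_s(\lambda_{[m]})<r_s$.
Then $B_s(\lambda_S)=0$ for all $S$, and the left-hand side vanishes.
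\end{proof}

\section{Flag manifolds and Gromov-Witten varieties.}
\label{sec:prelim}

\subsection{Notation for flag manifolds.}

Let $\Delta^+$ be the set of positive roots of $G$, let $\alpha_i$ and $\vpi_i$,
$i\in I$, be the simple roots and fundamental weights, and set $\rho:=\sum_i\vpi_i$.
For $K\subset I$, let $X_K$ be the flag manifold with Picard group
$\Lambda_K:=\bigoplus_{i\in K}\BZ\vpi_i$; thus $X_\emptyset$ is a point.
The line bundle $\CL_\lambda$, $\lambda\in\Lambda_K$, is normalized so that
it is globally generated when $\lambda$ is dominant;
otherwise it has no nonzero sections. Set
\[
\Delta^+(K):=\{\beta\in\Delta^+\mid\pair{\vpi_i}{\beta^\vee}\ne0
\text{ for some }i\in K\},\qquad
c_K:=\sum_{\beta\in\Delta^+(K)}\beta.
\]
Then $\dim X_K=\#\Delta^+(K)$ and $\omega_{X_K}=\CL_{-c_K}$.
The Fano index of $X_{\{i\}}$ is $c_i:=\pair{c_{\{i\}}}{\alpha_i^\vee}$.
If $i\in K'\subset K$, then the roots in $\Delta^+(K)\setminus\Delta^+(K')$
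do not involve $\alpha_i$, and so pair nonpositively with $\alpha_i^\vee$. Therefore,
\begin{equation}\label{eq:mono}
\pair{c_K}{\alpha_i^\vee}\le\pair{c_{K'}}{\alpha_i^\vee}
\qquad\text{for }i\in K'\subset K.
\end{equation}

For a closed subscheme $V\subset X_K$ of pure dimension, we set
\[
\psi_V(\lambda):=(-1)^{\dim V}\chi(V,\CL_{-\lambda})
\qquad\text{for }\lambda\in\Lambda_K.
\]

\begin{lem}\label{lem:normal}
If $V\subset X_K$ is a normal closed subvariety, then
$H^0(V,\omega_V\otimes\CL_{c_K})\ne0$.
\end{lem}

\begin{proof}
On the smooth locus of $V$, this sheaf is the determinant of the normal bundle,
which is globally generated because $X_K$ is homogeneous.
Its sections extend to $V$, since $\omega_V$ is reflexive.
\end{proof}

\subsection{Schubert varieties and curves.}

Let $X=X_K$. The Schubert varieties $X_x$ and $X^w$ have rational singularities,
and their structure sheaves have no higher cohomology.
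An intersection of general translates of Schubert varieties
is empty or has the expected pure dimension and rational singularities,
and its class in $K(X)$ is the product of the Schubert classes; see \cite{Bri}.

\begin{thm}[{\cite[Theorem~1]{Bri}}]\label{thm:Brion}
Let $Y$ be a closed subvariety of a flag manifold, with rational singularities. Then
$[\CO_Y]=\sum_V(-1)^{\dim Y-\dim V}n_V[\CO_V]$ with $n_V\in\BZ_{\ge0}$,
where $V$ runs over the Schubert varieties.
\end{thm}

A proper morphism $p:V\to V'$ is \emph{cohomologically trivial} if
$Rp_*\CO_V=\CO_{V'}$. Set
\[
M_d(X^w,X_x):=\ev_1^{-1}(X^w)\cap\ev_2^{-1}(X_x)\subset\Mb_{0,3}(X,d).
\]
It has rational singularities \cite{BCMP1}, and
$\langle\CO^w,\CO_x,\gamma\rangle_d=\chi(M_d(X^w,X_x),\ev_3^*\gamma)$.

\begin{prop}\label{prop:GW}
Assume that $X=\prod_{i\in K}X_{\{i\}}$ with each factor cominuscule,
and that $M:=M_d(X^w,X_x)$ is nonempty.
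Then $\ev_3(M)=\prod_{i\in K}V_i$, where $V_i\subset X_{\{i\}}$ is irreducible,
has rational singularities, and satisfies $H^q(V_i,\CO_{V_i})=0$ for $q>0$.
Moreover, $\ev_3:M\to\prod_iV_i$ is cohomologically trivial.
\end{prop}

\begin{proof}
For one factor, \cite{BCMP2} shows that $\ev_3$ is cohomologically trivial
onto a projected Richardson variety, which has the stated properties by \cite{KLS}.
In general, let $M_i$ be the corresponding variety for the $i$-th factor.
The natural morphism $M\to\prod_iM_i$ is an isomorphism on the loci of maps
with irreducible domain, and these loci are dense by Kleiman's transversality theorem.
A proper birational morphism between varieties with rational singularities
is cohomologically trivial, so the assertion follows.
\end{proof}

\section{Main results.}
\label{sec:main}

Let $X=X_K$, and fix nonzero dominant weights $\lambda_1,\dots,\lambda_m\in\Lambda_K$.
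Let $D_j$ be the divisor of a general section of $\CL_{\lambda_j}$,
and set $D:=D_1\cap\cdots\cap D_m$. Thus $\CD=\prod_j(1-[\CL_{-\lambda_j}])$.

\subsection{The sign rule.}

For $S\subset[m]$, set $K(S):=\{i\in K\mid\pair{\lambda_S}{\alpha_i^\vee}>0\}$.
We call $S$ \emph{full} if $\lambda_S-c_{K(S)}$ is dominant.
The empty set is full, and by \eqref{eq:mono} a union of full subsets is full.
Hence there is a largest full subset.
In the next theorem, $\Sigma(K_0)$ denotes the family of strings given by
Lemma~\ref{lem:strings}; for the full flag manifold it consists of the triples
$(\pair{\cdot}{\beta^\vee},\pair{\rho}{\beta^\vee},1)$, $\beta\in\Delta^+$.

\begin{thm}\label{thm:ci}
Assume that $D\ne\emptyset$.
Let $S_0$ be the largest full subset of $[m]$, and set $K_0:=K(S_0)$.
Then $\kappa:=\kappa(D)$ is equal to $\dim X_{K_0}-\#S_0$, and
\begin{equation}\label{eq:cfree}
(-1)^\kappa\chi(D,\CO_D)
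=2^{-\kappa}\,[u^r]\prod_{j\in S_0}O_j(u)\prod_{s\in\Sigma(K_0)}
\frac{\binom{a_s+r_s-1}{r_s}^{-1}}
{(1-u_s^2)^{a_s}(1-u_s)^{\xi_s(\lambda_{S_0}-c_{K_0})}}.
\end{equation}
Every factor on the right-hand side has nonnegative coefficients.
In particular, $D$ satisfies the sign rule.
\end{thm}

\begin{cor}\label{cor:hilb}
Assume that $\lambda_{[m]}-c_K$ is dominant. Then
$\chi(D,\omega_D\otimes\CL_\mu)$, where $\mu=\sum_{i\in K}t_i\vpi_i$,
is a polynomial in the $t_i$ with nonnegative coefficients.
\end{cor}

\begin{thm}\label{thm:comin}
Assume that $X$ is a product of cominuscule flag manifolds.
Then, for all $w$, $x$, and $d$, the variety
$Z:=M_d(X^w,X_x)\cap\ev_3^{-1}(D)$ satisfies the sign rule.
Here $\chi(Z,\CO_Z)=\langle\CO^w,\CO_x,\CD\rangle_d$.
\end{thm}

\begin{thm}\label{thm:sch}
Let $Y\subset X$ be an intersection of general translates of Schubert varieties,
and assume that $Z:=Y\cap D$ is nonempty. Assume one of the following.
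\begin{enumerate}
\item $\pair{\lambda_{[m]}}{\alpha_i^\vee}\ge c_i$ for all $i\in K$.
\item $G=SL_n$, each of the Schubert varieties is pulled back from
some $X_{\{i\}}$ with $i\in K$, and $\lambda_{[m]}-c_K$ is dominant.
\end{enumerate}
Then $\kappa(Z)=\dim Z$, and $Z$ satisfies the sign rule.
\end{thm}

\begin{ex}
Let $X$ be the full flag manifold of $SL_3$, with $\lambda_1=3\vpi_1$ and
$\lambda_2=3\vpi_2$. Then $\kappa=1$, and the Koszul complex gives
$-\chi(D,\CO_D)=8+1+1-1$. Formula \eqref{eq:cfree} gives the same value as
\[
\frac14[u_1u_2u_3]\frac{(3u_1+3u_3)(3u_2+3u_3)}{(1-u_1)(1-u_2)(1-u_3)^2}=9.
\]
\end{ex}

\begin{ex}\label{ex:toric}
Let $C_1$, $C_2$, $C_3$ be general curves $y_k^3=f_k(x_k)$, where the $f_k$ have degrees $6,6,3$.
Let $\BZ/3$ act on $(y_1,y_2,y_3)$ with weights $(1,1,-1)$.
Then $Z:=(C_1\times C_2\times C_3)/(\BZ/3)$ is a general complete intersection of
three nef Cartier divisors in the toric variety $(\BP(1,1,2)^2\times\BP^2)/(\BZ/3)$.
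The holomorphic $1$-forms on each of $C_1$ and $C_2$ have weights $2,1,1,1$ modulo $3$,
and the one on $C_3$ has weight $2$.
Taking invariants, we find $\dim H^q(Z,\CO_Z)=1,0,12,1$ for $q=0,1,2,3$.
Hence $\kappa(Z)=3$ and $\chi(Z,\CO_Z)=12$, so the sign rule fails.
\end{ex}

\begin{que}\label{que:general}
Does the sign rule hold for every three-point Gromov-Witten variety of
a flag manifold defined by general translates of Schubert varieties?
\end{que}

\subsection{Reduction to finite differences.}

For $S_0\subset[m]$, let $\nabla_{S_0}$ denote the operation \eqref{eq:nabla}
for the family $(\lambda_j)_{j\in S_0}$.

\begin{prop}\label{prop:core}
Let $V\subset X$ be a closed subvariety, let $S_0\subset[m]$,
and let $V_0$ be the image of $V$ in $X_{K(S_0)}$.
Assume that $V$ and $V_0$ have rational singularities,
that $V\to V_0$ is cohomologically trivial, and that
\begin{enumerate}
\item[(a)] $H^*(V,\CL_{-\lambda_S})=0$ whenever $S\not\subset S_0$;
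\item[(b)] $H^0(V_0,\omega_{V_0}\otimes\CL_{\lambda_{S_0}})\ne0$.
\end{enumerate}
If $Z:=V\cap D$ is nonempty, then
\[
\kappa(Z)=\dim V_0-\#S_0\qquad\text{and}\qquad
(-1)^{\kappa(Z)}\chi(Z,\CO_Z)=\nabla_{S_0}\psi_{V_0}.
\]
\end{prop}

\begin{proof}
For $j\in S_0$, the divisor $D_j$ is pulled back from $X_{K(S_0)}$.
Let $Z_0\subset V_0$ be the subscheme cut out by these divisors.
Since $V$ and $V_0$ are Cohen-Macaulay and the line bundles are globally generated,
$\CO_Z$ and $\CO_{Z_0}$ are resolved by Koszul complexes.
On $V$, the terms $\CL_{-\lambda_S}$ with $S\subset S_0$ form a subcomplex,
which is the pullback of the Koszul complex on $V_0$.
The other terms have no cohomology by (a).
Hence the projection formula gives $H^*(Z,\CO_Z)\cong H^*(Z_0,\CO_{Z_0})$.

In particular, $Z_0$ is nonempty, and so it is Cohen-Macaulay of pure dimension
$\dim V_0-\#S_0$. Its dualizing sheaf is the restriction of
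$\omega_{V_0}\otimes\CL_{\lambda_{S_0}}$.
Because the divisors are general, no component of $Z_0$ lies in
a given proper closed subset of $V_0$.
Therefore (b) implies that $H^0(Z_0,\omega_{Z_0})\ne0$,
and $\kappa(Z)=\dim Z_0$ by Serre duality.
The second equality follows from
$\chi(Z_0,\CO_{Z_0})=\sum_{S\subset S_0}(-1)^{\#S}\chi(V_0,\CL_{-\lambda_S})$.
\end{proof}

\section{Hilbert polynomials.}
\label{sec:hilb}

\subsection{Flag manifolds.}

\begin{lem}[{cf.\ \cite{Man}}]\label{lem:strings}
For every $K\subset I$, there is a finite family $\Sigma(K)$ of triples
$s=(\xi_s,a_s,r_s)$, where $\xi_s$ is the restriction of a positive coroot
to $\Lambda_K$ and $a_s,r_s\in\BZ_{\ge1}$, such that
$\sum_sr_s=\dim X_K$, $2a_s+r_s-1=\xi_s(c_K)$ for all $s$, and
\[
\psi_{X_K}(\lambda)=\prod_{s\in\Sigma(K)}
\binom{a_s+r_s-1}{r_s}^{-1}\binom{\xi_s(\lambda)-a_s}{r_s}.
\]
\end{lem}

\begin{proof}
By Weyl's dimension formula,
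\begin{equation}\label{eq:Weyl}
\psi_{X_K}(\lambda)=\prod_{\beta\in\Delta^+(K)}
\frac{\pair{\lambda}{\beta^\vee}-\pair{\rho}{\beta^\vee}}{\pair{\rho}{\beta^\vee}}.
\end{equation}
Fix a linear form $\xi$ on $\Lambda_K$, and let $\Delta_\xi$ be the set of
$\beta\in\Delta^+(K)$ such that $\beta^\vee$ restricts to $\xi$.
In the Langlands dual Lie algebra, the root spaces of the $\beta^\vee$,
$\beta\in\Delta_\xi$, span a module for the Levi subalgebra attached to $I\setminus K$.
Restrict this module to a principal $\mathfrak{sl}_2$ of the Levi subalgebra.
Its standard semisimple element is $\sum_{\beta\in\Delta^+\setminus\Delta^+(K)}\beta=2\rho-c_K$,
which acts on the root space of $\beta^\vee$ by $2\pair{\rho}{\beta^\vee}-\xi(c_K)$.
An irreducible summand of dimension $r$ has the eigenvalues $1-r,3-r,\dots,r-1$.
Hence the multiset $\{\pair{\rho}{\beta^\vee}\mid\beta\in\Delta_\xi\}$
is a union of intervals $\{a,\dots,a+r-1\}$ with $a\ge1$ and $2a+r-1=\xi(c_K)$.
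Such an interval contributes
$\binom{a+r-1}{r}^{-1}\binom{\xi(\lambda)-a}{r}$ to \eqref{eq:Weyl}.
\end{proof}

\subsection{Subvarieties in Picard rank one.}

Let $V\subset X_{\{i\}}$ be an irreducible closed subvariety of dimension $n$
with rational singularities, such that $H^q(V,\CO_V)=0$ for $q>0$.
Write $\psi(x):=\psi_V(x\vpi_i)$; this is a polynom of degree $n$.
By Kodaira vanishing, $\CL_{-x\vpi_i}$ has cohomology on $V$ only in degree $n$
when $x\ge1$. Thus
\[
\psi(0)=(-1)^n,\qquad
\psi(x)=\dim H^0(V,\omega_V\otimes\CL_{x\vpi_i})\quad\text{for }x\ge1.
\]
Let $c(V)$ be the least integer $x\ge1$ with $\psi(x)\ne0$.
Then $c(V)\le n+1$, and $c(V)\le c_i$ by Lemma~\ref{lem:normal}.

\begin{lem}\label{lem:rank1}
If $N:=\pair{\lambda_{[m]}}{\alpha_i^\vee}$ is at least $c(V)$, then
the function $\lambda\mapsto\psi(\pair{\lambda}{\alpha_i^\vee})$ on $\Lambda_K$
is admissible.
\end{lem}

\begin{proof}
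Set $c:=c(V)$. If $c=n+1$, then $\psi(x)=\binom{x-1}{c-1}$ by interpolation,
and this is admissible since $c\le N$.
Assume now that $c\le n$, and write $\psi(x)=\sum_{k=0}^n\psi_k\binom xk$,
so that $\psi_k=\sum_{l}(-1)^{k-l}\binom kl\psi(l)$. We claim that
\begin{equation}\label{eq:newton}
\psi_k=(-1)^{n-k}\quad(0\le k<c),\qquad
\psi_k\ge1+(-1)^{n-k}\quad(c\le k\le n).
\end{equation}
The first assertion holds because $\psi(1)=\cdots=\psi(c-1)=0$.
For the second, let $V^{(k)}$ be the section of $V$ by $k$ general hyperplanes
in the embedding given by $\CL_{\vpi_i}$; then $\psi_k=\chi(V^{(k)},\omega_{V^{(k)}})$.
If $c\le k<n$, the Koszul complex shows that
$H^q(V^{(k)},\CO)\cong H^q(V,\CO)$ for $q<n-k$. Hence
\[
\psi_k=\dim H^0(V^{(k)},\omega_{V^{(k)}})+(-1)^{n-k}.
\]
The first term is positive, since a nonzero section of $\omega_V\otimes\CL_{k\vpi_i}$
restricts nontrivially to the general $V^{(k)}$.
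Finally, $\psi_n=\deg V\ge2$, because a linear space has $c=n+1$.
This proves \eqref{eq:newton}.

Recall that $\binom{x-1}{r}=\sum_{k=0}^r(-1)^{r-k}\binom xk$. Set
\[
\phi(x):=
\begin{cases}
\binom{x-1}{c-1} & \text{if $n-c$ is odd},\\[1mm]
\binom{x-1}{c}+\binom xc=\frac2c\binom{x-1}{c-1}\binom{x-c/2}{1}
& \text{if $n-c$ is even}.
\end{cases}
\]
By \eqref{eq:newton}, $\psi-\phi$ is a nonnegative linear combination of
the $\binom xk$, which correspond to strings with $a=0$.
The factors of $\phi$ correspond to $(a,r)=(1,c-1)$ and $(a,r)=(c/2,1)$,
and both satisfy $2a+r-1=c\le N$. Hence $\psi$ is admissible.
\end{proof}

\section{The Cayley transform in type $A$.}
\label{sec:cayley}

In this section, $G=SL_n$ and $K=\{k_1<\cdots<k_l\}$;
set $k_0:=0$ and $k_{l+1}:=n$. Set $b_p:=k_p-k_{p-1}$, so that
$c_K=\sum_{p=1}^l(b_p+b_{p+1})\vpi_{k_p}$.
Let $E_p$ be the dual of the tautological subbundle of rank $k_p$ on $X=X_K$.
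Choose $K$-theoretic roots $z_1,\dots,z_n$ and Chern roots $u_1,\dots,u_n$
of the trivial bundle of rank $n$ such that the first $k_p$ of them are the roots of $E_p$.
Classes in $K(X)$ are represented by Laurent polynomials $f(z)$
that are symmetric in each block $(k_{p-1},k_p]$.
For example, $\CL_{\vpi_{k_p}}$ is represented by $L_p:=z_1\cdots z_{k_p}$.
Let $\zeta(f)$ be the power series obtained from $f$ by the substitution
$z_i=(1+u_i)/(1-u_i)$, and set
\[
A_p:=\prod_{i\le k_p}(1+u_i),\qquad B_p:=\prod_{i\le k_p}(1-u_i).
\]
Then $\zeta(L_p)=A_p/B_p$.

\begin{lem}\label{lem:RR}
For every $f$ as above, we have
\[
\chi(X,\omega_X\otimes f)
=2^{-\dim X}\int_X\zeta(f)\prod_{p=1}^lB_p^{\,b_{p+1}}A_p^{-b_p}.
\]
\end{lem}

\begin{proof}
Let $(i,j)$ run over the pairs $i<j$ lying in different blocks.
By localization, the left-hand side is the value at $z=1$ of the symmetrization of
$f/\prod_{(i,j)}(z_i/z_j-1)$ over $S_n/\prod_pS_{b_p}$.
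Likewise, $\int_Xg$ is the value at $u=0$ of the symmetrization of
$g/\prod_{(i,j)}(u_i-u_j)$. Since
\[
\frac{z_i}{z_j}-1=\frac{2(u_i-u_j)}{(1-u_i)(1+u_j)},
\]
the left-hand side equals $2^{-\dim X}\int_X\zeta(f)\prod_{(i,j)}(1-u_i)(1+u_j)$.
We have $\prod_{(i,j)}(1-u_i)=\prod_pB_p^{\,b_{p+1}}$.
Also, $\prod_{(i,j)}(1+u_j)=\prod_pA_p^{-b_p}$ in $H^*(X;\BQ)$,
because $\prod_{j=1}^n(1+u_j)=1$ there.
\end{proof}

Call a class in $H^*(X;\BQ)$ \emph{effective} if it is a nonnegative linear combination
of Schubert classes. Effective classes are closed under products and have
nonnegative integrals. Schur polynomials in $u_1,\dots,u_{k_p}$ are effective.

\begin{lem}\label{lem:divisors}
If $\lambda_{[m]}-c_K$ is dominant, then
$\zeta\bigl(\prod_j(\CL_{\lambda_j}-1)\bigr)\prod_pB_p^{\,b_{p+1}}A_p^{-b_p}$
is effective.
\end{lem}

\begin{proof}
Write $\lambda_j=\sum_pn_{pj}\vpi_{k_p}$, and set $L_p^{\pm}:=(L_p\pm1)/2$. Then
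\[
\CL_{\lambda_j}-1=\prod_p(L_p^++L_p^-)^{n_{pj}}-\prod_p(L_p^+-L_p^-)^{n_{pj}}.
\]
Hence $\prod_j(\CL_{\lambda_j}-1)$ is a nonnegative linear combination of monomials
in the $L_p^\pm$, each of which has $\sum_jn_{pj}\ge b_p+b_{p+1}$ factors with index $p$.
Multiply $b_{p+1}$ of these factors by $B_p$, and another $b_p$ of them by $A_p^{-1}$.
It remains to observe that the classes
\[
\zeta(L_p^\pm)B_p=\frac{A_p\pm B_p}2,\qquad
\zeta(L_p^\pm)A_p^{-1}=\frac{B_p^{-1}\pm A_p^{-1}}2,\qquad
\zeta(L_p^\pm)=\frac{A_pB_p^{-1}\pm1}2
\]
are effective. The first is the sum of the elementary symmetric polynomials
in $u_1,\dots,u_{k_p}$ of even, or of odd, degree.
The second is the analogous sum of complete symmetric polynomials.
The third is effective because $A_pB_p^{-1}$ is effective with constant term $1$.
\end{proof}

\begin{lem}\label{lem:grass}
Let $\CO^\nu\in K(X)$ be the pullback of the Schubert class of codimension $|\nu|$
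on the Grassmannian $X_{\{k\}}$, $k\in K$, indexed by a partition $\nu$.
Then $\zeta\bigl((-1)^{|\nu|}(\CO^\nu)^\vee\bigr)$ is effective.
\end{lem}

\begin{proof}
By \cite{Buch,IN}, the class $\CO^\nu$ is represented by
\[
\frac{\det\bigl(x_i^{\nu_j+k-j}(1-x_i)^{j-1}\bigr)_{i,j\le k}}{\prod_{i<j\le k}(x_i-x_j)},
\qquad x_i=1-z_i^{-1}.
\]
Dualizing replaces $z_i$ by $z_i^{-1}$. After the substitution $\zeta$, we obtain
\[
\zeta\bigl((-1)^{|\nu|}(\CO^\nu)^\vee\bigr)
=2^{|\nu|}\,
\frac{\det\bigl(u_i^{\nu_j+k-j}(1+u_i)^{j-1}(1-u_i)^{-\nu_j}\bigr)_{i,j\le k}}
{\prod_{i<j\le k}(u_i-u_j)}.
\]
The quotient is the canonical Grothendieck function
$G_\nu^{(\alpha,\beta)}(u_1,\dots,u_k)$ at $\alpha=\beta=1$.
Its expansion in Schur polynomials has coefficients in $\BZ_{\ge0}[\alpha,\beta]$
by \cite{Yel}; see also \cite{HS}.
\end{proof}

\section{Proofs of the main results.}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:ci}]
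We apply Proposition~\ref{prop:core} with $V=X$ and $V_0=X_{K_0}$.
Condition (b) holds because $S_0$ is full.
Let $S\not\subset S_0$; then $S$ is not full.
The bundle $\CL_{\lambda_S}$ is pulled back from an ample bundle on $X_{K(S)}$,
so the only possibly nonzero cohomology group of $\CL_{-\lambda_S}$ is dual to
$H^0(X_{K(S)},\CL_{\lambda_S-c_{K(S)}})=0$. This proves (a).
Hence $\kappa=\dim X_{K_0}-\#S_0$ and
$(-1)^\kappa\chi(D,\CO_D)=\nabla_{S_0}\psi_{X_{K_0}}$.

Now combine Lemma~\ref{lem:strings} with Theorem~\ref{thm:diff},
applied to the family $(\lambda_j)_{j\in S_0}$ and to $\mu=0$.
Since $k_s=\xi_s(\lambda_{S_0}-c_{K_0})$ and $\#S_0-\sum_sr_s=-\kappa$,
we obtain \eqref{eq:cfree}.
Finally, $k_s\ge0$ because $S_0$ is full.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hilb}]
By Serre duality and the Koszul complex,
\[
\chi(D,\omega_D\otimes\CL_\mu)=\sum_{S\subset[m]}(-1)^{m-\#S}\psi_X(\lambda_S+\mu).
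\]
Apply \eqref{eq:diff} to $\Sigma(K)$; all $k_s$ are nonnegative by assumption.
The assertion follows because $\xi_s(\mu)$ is a nonnegative linear combination of the $t_i$, and
$z_s^{\xi_s(\mu)}=\exp\bigl(2\xi_s(\mu)\sum_{k\ge0}u_s^{2k+1}/(2k+1)\bigr)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comin}]
Set $M:=M_d(X^w,X_x)$. Since $M$ is Cohen-Macaulay, the Koszul complex on $M$
resolves $\CO_Z$, which gives the equality for $\chi(Z,\CO_Z)$.
We may assume that $Z\ne\emptyset$.
Let $V=\prod_iV_i$ be as in Proposition~\ref{prop:GW}.
By the projection formula, $H^*(Z,\CO_Z)\cong H^*(V\cap D,\CO_{V\cap D})$,
so it suffices to prove the sign rule for $V\cap D$.

Consider the subsets $S\subset[m]$ such that
$\pair{\lambda_S}{\alpha_i^\vee}\ge c(V_i)$ for all $i\in K(S)$.
They are closed under unions; let $S_0$ be the largest one.
The projection from $V$ to $V_0=\prod_{i\in K(S_0)}V_i$ is cohomologically trivial,
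and condition (b) of Proposition~\ref{prop:core} holds by the definition of $c(V_i)$.
If $S\not\subset S_0$, then $0<\pair{\lambda_S}{\alpha_i^\vee}<c(V_i)$ for some $i$.
The corresponding factor of $\CL_{-\lambda_S}$ has no cohomology on $V_i$,
so (a) follows from the K\"unneth formula.
Finally, $\psi_{V_0}$ is the product of the $\psi_{V_i}$, $i\in K(S_0)$,
and each of these is admissible for $(\lambda_j)_{j\in S_0}$ by Lemma~\ref{lem:rank1}.
Therefore $\nabla_{S_0}\psi_{V_0}\ge0$ by Theorem~\ref{thm:diff}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sch}]
In both cases $\lambda_{[m]}-c_K$ is dominant; in case (1) this follows from \eqref{eq:mono}.
By Lemma~\ref{lem:normal}, $\omega_Y\otimes\CL_{\lambda_{[m]}}$ has a section that is
nonzero on every component of $Y$.
Restricting it to $Z$ as in the proof of Proposition~\ref{prop:core},
we get $\kappa(Z)=\dim Z=\dim Y-m$.
Since $(-1)^{\dim Z}\chi(Z,\CO_Z)=\nabla\psi_Y$, we have to show that $\nabla\psi_Y\ge0$.

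(1) Embed $X$ in the flag manifold $\prod_{i\in K}X_{\{i\}}$,
and apply Theorem~\ref{thm:Brion} there to each component of $Y$.
It follows that $\psi_Y$ is a nonnegative linear combination of products
$\prod_{i\in K}\psi_{V_i}$, where $V_i$ is a Schubert variety in $X_{\{i\}}$.
Since $c(V_i)\le c_i\le\pair{\lambda_{[m]}}{\alpha_i^\vee}$,
Lemma~\ref{lem:rank1} shows that $\psi_Y$ is admissible.
Hence $\nabla\psi_Y\ge0$ by Theorem~\ref{thm:diff}.

(2) By Serre duality on $X$,
\[
\nabla\psi_Y=\chi\Bigl(X,\ \omega_X\otimes(-1)^{\codim Y}[\CO_Y]^\vee
\otimes\prod_{j=1}^m(\CL_{\lambda_j}-1)\Bigr).
\]
The class $(-1)^{\codim Y}[\CO_Y]^\vee$ is a product of classes of the form
considered in Lemma~\ref{lem:grass}.
By Lemmas~\ref{lem:RR}, \ref{lem:divisors}, and \ref{lem:grass},
the number $2^{\dim X}\nabla\psi_Y$ is the integral of an effective class,
and is therefore nonnegative.
\end{proof}

\end{document}
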